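\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\numberwithin{equation}{section}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\widetilde}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\inv}{inv}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{df}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\begin{document}
\title[Projective Harmonic Analysis]{Projective Harmonic Analysis on the Infinite Symmetric Group}
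\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct projective analogues of the generalized regular representations of Kerov, Olshanski, and Vershik, and decompose them into irreducibles. The representations act on functions of a virtual permutation. Their spectrum is simple, and the spectral measures are the ones that Borodin defined in 1997 in terms of random strict partitions. Unlike in the linear case, there are no spherical vectors, and for generic values of the parameter the left action of the symmetric group generates factors of type $\mathrm{III}_1$. We also give a modified construction which has a spherical vector. The spectral measure of that vector is the Poisson--Dirichlet distribution.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We define a family of projective unitary representations of the group $S_\infty\times S_\infty$ and solve the problem of harmonic analysis for them. That is, we construct their irreducible components and find the spectral measures.

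For linear representations this problem was posed by Kerov, Olshanski, and Vershik \cite{KOV93}, \cite{KOV04}. The two-sided regular representation of $S_\infty$ is irreducible. They deformed it into a family of reducible representations on the space of virtual permutations, and the decomposition of these led to the $z$-measures on partitions and to the determinantal processes of \cite{BO}.

The projective theory developed in the opposite order. Borodin \cite{Bor} found measures $\mathsf M_{\al,n}$ on strict partitions, $\al>0$, by classifying the multiplicative coherent systems on the Schur graph. Petrov showed that they are as tractable as the $z$-measures: they give determinantal point processes \cite{Pet10} and Markov dynamics with Pfaffian correlation functions \cite{Pet}; see also \cite{Pet11}. By Nazarov's theorem \cite{Naz92} they define a projective character of $S_\infty$, and hence an abstract representation. However, to our knowledge, no representation defined independently of these measures was known to have them as its spectrum. The constructions of Strahov \cite{Str10}, \cite{Str23}, which extend \cite{KOV04} to the hyperoctahedral pair and to wreath products, are linear.

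Our main result is that such representations exist. The space of virtual permutations carries a projective cocycle with values in $\{\pm1,\pm i\}$. Twisting the representation of \cite{KOV04} with parameter $z$ by this cocycle, we get a representation $T_z$ with simple spectrum and with Borodin's spectral measure for $\al=2|z|^2$. Moreover, we find all truly projective cocycles that are local in the same sense as the cocycle of \cite{KOV04}, and every one of them leads to Borodin's measures.

\subsection*{Comparison with the linear case}

For nonintegral $z$, the representations of \cite{KOV04} are generated by a spherical vector, each copy of $S_\infty$ generates a finite von Neumann algebra, and the parameters $z$ and $\bar z$ give equivalent representations. The projective picture differs in all three respects.

\begin{enumerate}[$\bullet$]
\item The representations $T_z$ have no spherical vectors. Their irreducible components are not even admissible in the sense of Olshanski \cite{Ols}.
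\item In almost every irreducible component, the left copy of the group generates a factor of type $\mathrm{III}_1$ unless $z^2$ is real.
\item The spectral measure depends only on $|z|$, and yet all the $T_z$ are pairwise disjoint.
\end{enumerate}

The cocycle keeps track of the order in which the cycles of a virtual permutation are born. Ordering the cycles by length instead produces a nonlocal cocycle, and then a spherical vector exists. Its spectral measure is the Poisson--Dirichlet distribution.

\subsection*{Method}

From \cite{KOV04} we take the idea of writing the representation as an inductive limit of regular representations of finite groups, and of describing its commutant through the branching graph. The linear embeddings are multiplications by $z+J_n$, where $J_n$ is a Jucys--Murphy element. We use instead the odd Jucys--Murphy elements $m_n$ of Nazarov and Sergeev \cite{Naz97}, \cite{Ser}. The element $z+m_n$ is not homogeneous and does not commute with the smaller group. It is nevertheless an intertwiner if one lets the odd elements of the left and right copies of the group anticommute. In the product $(z+m_n)(z+m_n)^*$ the term linear in $m_n$ is invisible to traces, and the rest is Borodin's weight of a box. The type of the factors is found by means of central sequences, following Araki and Woods \cite{AW} and Connes \cite{Con}.

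\subsection*{Organization of the paper}

The results are stated in \S\ref{sec:results}. In \S\ref{sec:algebra} we recall the projective representation theory of $S_n$ and $S_\infty$ and prove two lemmas. The cocycles are constructed and classified in \S\ref{sec:cocycle}, and the decomposition is obtained in \S\ref{sec:decomp}. In \S\ref{sec:disjoint} and \S\ref{sec:type} we study the irreducible components. The ordering by length is treated in \S\ref{sec:length}.

\section{Model and results}\label{sec:results}

\subsection{Virtual permutations}

We recall the setting of \cite{KOV04}. The group $G_n:=S_n\times S_n$ acts on $S_n$ by $(g,h)x=gxh^{-1}$. Put $G:=\bigcup G_n$. Let $K\subset G$ be the diagonal subgroup, and let $K^{(k)}\subset K$ consist of the pairs $(g,g)$ such that $g$ fixes $1,\dots,k$.

Every permutation in $S_n$ factors uniquely as $s_1s_2\cdots s_n$, where $s_k$ is either $\id$ or a transposition $(j\,k)$ with $j<k$. One has $s_k=\id$ iff $k$ is the smallest element of its cycle. A \emph{virtual permutation} is an infinite sequence $x=(s_1,s_2,\dots)$ of this kind. We put $x_n:=s_1\cdots s_n$ and denote the space of virtual permutations by $\X$. The map $x_{n+1}\mapsto x_n$ erases $n+1$ from its cycle and commutes with $G_n$, so $G$ acts on $\X$. For $g\in G_n$, the change in the number of cycles
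\[
\Delta(g,x):=\cyc(gx_n)-\cyc(x_n)
\]
stays the same when $n$ is increased.

Under the \emph{Ewens measure} $\mu_t$, $t>0$, the permutation $x_n$ has distribution $t^{\cyc(x_n)}/(t)_n$, where $(t)_n=t(t+1)\cdots(t+n-1)$. The coordinates $s_k$ are then independent. For $|z|^2=t$, the generalized regular representation of \cite{KOV04} acts in $L^2(\X,\mu_t)$ by $(gf)(gx)=z^{-\Delta(g,x)}f(x)$.

\subsection{Projective cocycles}

\begin{df}
A function $c$ on $G\times\X$ with values in the unit circle is a \emph{projective cocycle} if
\begin{equation}\label{cocycle}
c(g,hx)\,c(h,x)=\beta(g,h)\,c(gh,x)
\end{equation}
for some function $\beta$ on $G\times G$. It is \emph{truly projective} if $\beta$ is not a coboundary. It is \emph{local} if $c(g,x)$ depends on $x$ only through $x_n$ whenever $g\in G_n$.
\end{df}

A local cocycle defines a projective unitary representation in $L^2(\X,\mu_t)$:
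\begin{equation}\label{Tct}
(T_{c,t}(g)f)(gx)=c(g,x)\,t^{-\Delta(g,x)/2}f(x).
\end{equation}
The representations of \cite{KOV04} correspond to $c=(z/|z|)^{-\Delta}$.

Let $\wt S_n$ be the double cover of $S_n$ described in \S\ref{sec:spin}, with central element $\epsilon$, and let $|g|\in\{0,1\}$ be the parity of $g$. Let $\wt G_n$ be the double cover of $G_n$ generated by two copies of $\wt S_n$ which share $\epsilon$ and satisfy $gh=\epsilon^{|g||h|}hg$ for $g$ in the left copy and $h$ in the right copy. Put $\wt G:=\bigcup\wt G_n$.

In \S\ref{sec:construction} we construct a local cocycle
\[
\sigma\colon\wt G\times\X\to\{\pm1,\pm i\},\qquad \sigma(gh,x)=\sigma(g,hx)\sigma(h,x),\qquad\sigma(\epsilon,x)=-1.
\]
Let $\z=(z_1,z_2,\dots)$ be complex numbers with $|z_k|^2=t$. Denote by $\z(x_n)$ the product of $z_k$ over all $k\le n$ with $s_k=\id$, and set
\begin{equation}\label{Tz}
(T_\z(g)f)(gx):=\sigma(g,x)\,\frac{\z(x_n)}{\z(gx_n)}\,f(x),\qquad g\in\wt G_n,\quad f\in L^2(\X,\mu_t).
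\end{equation}
If all $z_k$ are equal to $z$, then the fraction is $z^{-\Delta(g,x)}$, and we write $T_z$.

\begin{mainthm}\label{thm:A}
Formula \eqref{Tz} defines a unitary representation of $\wt G$ which is a truly projective representation of $G$. Conversely, if $c$ is any truly projective local cocycle and $t>0$, then the operators $T_{c,t}(g)$ coincide up to scalar factors with those of some $T_\z$.
\end{mainthm}

\subsection{Spectral decomposition}

Let $\Sb_n$ be the set of strict partitions of $n$, viewed as shifted Young diagrams. We write $\ell(\la)$ for the number of rows of $\la$, $\dim\la$ for the number of its shifted standard tableaux, and $\la\nearrow\nu$ if $\nu$ is $\la$ with one more box. The \emph{content} $c(\square)\ge0$ of a box is its column number minus its row number. The Plancherel measure and Borodin's measure on $\Sb_n$ are
\begin{equation}\label{Mal}
\mathsf{Pl}_n(\la)=\frac{2^{n-\ell(\la)}(\dim\la)^2}{n!},\qquad
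\mathsf M_{\al,n}(\la)=\mathsf{Pl}_n(\la)\,
\frac{\prod_{\square\in\la}\big(\al+c(\square)(c(\square)+1)\big)}{\al(\al+2)\cdots(\al+2n-2)}.
\end{equation}
As $n\to\infty$, the distribution of $\la/n$ under $\mathsf M_{\al,n}$ converges to a probability measure $P_\al$ on the simplex
\[
\Omega_+:=\Big\{\om_1\ge\om_2\ge\dots\ge0\colon\sum\om_j\le1\Big\}
\]
with the coordinatewise topology. The points $\om\in\Omega_+$ label Nazarov's projective characters $\tau_\om$ of $S_\infty$, see \S\ref{sec:traces}.

\begin{mainthm}\label{thm:B}
Let $|z_k|^2=t$ for all $k$, and put $\al=2t$. Then
\begin{equation}\label{decomp}
T_\z\cong\int^\oplus_{\Omega_+}T_{\z,\om}\,P_\al(d\om),
\end{equation}
where the representations $T_{\z,\om}$, constructed in \S\ref{sec:family}, are irreducible and pairwise inequivalent. The constant function $\one$ goes to a field of unit vectors, and the commutant of $T_\z$ is $L^\infty(\Omega_+,P_\al)$.

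If $z$ is purely imaginary, then $\one$ is cyclic for the left copy of $\wt S_\infty$, and on this copy its matrix coefficient is Borodin's character:
\[
(T_z(g)\one,\one)=\int_{\Omega_+}\tau_\om(g)\,P_\al(d\om).
\]
\end{mainthm}

The label $\om$ has an intrinsic meaning. It is the limit of $\la/n$, where $\la$ labels the isotypic components of the left copy of $\wt S_n$ (Proposition \ref{prop:irr}).

\begin{mainthm}\label{thm:C}
\begin{enumerate}[\rm(1)]
\item None of the groups $K^{(k)}$, $k\ge0$, has an eigenvector in $T_\z$. The same is true of $T_{\z,\om}$ for $P_\al$-almost all $\om$.
\item The representations $T_z$, $z\in\C\setminus\{0\}$, are pairwise disjoint.
\item For $P_\al$-almost all $\om$, the left copy of $\wt S_\infty$ generates a hyperfinite factor in $T_{z,\om}$. It has type $\mathrm{II}_1$ if $z^2\in\R$, and type $\mathrm{III}_1$ if $z^2\notin\R$.
\end{enumerate}
\end{mainthm}

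\subsection{A spherical version}

Theorems \ref{thm:A} and \ref{thm:C} show that a truly projective cocycle can produce a spherical vector only if it is not local. In \S\ref{sec:length} we multiply $\sigma$ by a measurable sign which compares the order of birth of the cycles with the order of their lengths. Denote by $T_z^\circ$ the resulting modification of $T_z$. Let $\mathrm{PD}_t$ be the Poisson--Dirichlet distribution on $\Omega_+$, that is, the law of the ranked asymptotic frequencies of the cycles under $\mu_t$.

\begin{mainthm}\label{thm:D}
The function $\one$ is an eigenvector of $K$ in $T_z^\circ$. For $g$ in the left copy of $\wt S_\infty$,
\[
(T_z^\circ(g)\one,\one)=\int_{\Omega_+}\tau_\om(g)\,\mathrm{PD}_t(d\om),\qquad t=|z|^2.
\]
\end{mainthm}

This describes the subrepresentation generated by $\one$. We do not know whether it is the whole of $T_z^\circ$.

\section{Schur graph and the spin group algebra}\label{sec:algebra}

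\subsection{Odd Jucys--Murphy elements}\label{sec:spin}

Let $\mathbf e_1,\dots,\mathbf e_n$ be anticommuting generators of a Clifford algebra, with $\mathbf e_j^2=1$. The group $\wt S_n$ is generated by $\epsilon=-1$ and the elements $\ga_{jk}=(\mathbf e_j-\mathbf e_k)/\sqrt2$, which cover the transpositions $(j\,k)$. From now on we regard it as an abstract group, and put
\[
\A_n:=\C[\wt S_n]/(\epsilon+1),\qquad\A:=\bigcup\A_n,\qquad\A_0:=\C.
\]
Each $\A_n$ is a $C^*$-algebra with $g^*=g^{-1}$. Let $\tau$ be the trace on $\A$ which equals $1$ at $1$ and vanishes at lifts of nontrivial permutations. Let $\pi$ be the parity automorphism, $\pi(g)=(-1)^{|g|}g$. In $\A$ we have
\begin{equation}\label{rel}
\ga_{jk}^2=1,\qquad\ga_{kj}=-\ga_{jk},\qquad g\ga_{jk}g^{-1}=(-1)^{|g|}\ga_{g(j)g(k)}.
\end{equation}
Define the self-adjoint elements
\[
m_k:=(-1)^k\sum_{j<k}\ga_{jk},\qquad q_k:=m_k^2.
\]
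(The sign $(-1)^k$ matters only in \S\ref{sec:length}.) By \eqref{rel},
\begin{equation}\label{super}
m_ka=\pi(a)m_k,\qquad a\in\A_{k-1}.
\end{equation}
Hence distinct $m_k$ anticommute, and $q_k$ commutes with $\A_{k-1}$ and with every $m_j$.

We use the following known facts. Claims (1), (2), and (4) belong to Schur's theory \cite{Sch}, \cite{HH}. For (3) see \cite{Naz97}, \cite{Ser}, \cite{VS}.

\begin{thm}\label{thm:Schur}
\begin{enumerate}[\rm(1)]
\item The even part of the center of $\A_n$ is spanned by mutually orthogonal projections $e_\la$, $\la\in\Sb_n$, and $\tau(e_\la)=\mathsf{Pl}_n(\la)$.
\item Let $\la\in\Sb_n$ and $\nu\in\Sb_{n+1}$. If $\la\nearrow\nu$, then $\tau(e_\la e_\nu)=\tau(e_\nu)\dim\la/\dim\nu$. Otherwise $e_\la e_\nu=0$.
\item If $\la\nearrow\nu$ and the added box has content $c$, then $q_{n+1}e_\la e_\nu=\frac12c(c+1)e_\la e_\nu$.
\item The ideal $\A_ne_\la$ contains a nonzero element $a$ which is supported on permutations of cycle type $\la$ and satisfies $\ga_{jk}\pi(a)\ga_{jk}=-a$ for all $j\ne k$.
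\end{enumerate}
\end{thm}

The element in (4) comes from the difference of the two characters labeled by $\la$. These are characters of $\wt S_n$ if $n-\ell(\la)$ is odd, and of its even subgroup otherwise.

For a shifted standard tableau $\Lambda=(\la^1\nearrow\dots\nearrow\la^n)$ put $p_\Lambda:=e_{\la^1}\cdots e_{\la^n}$. These projections are mutually orthogonal and sum to $1$. A tableau is determined by its sequence of contents, so by (3) the $p_\Lambda$ span the algebra generated by $q_1,\dots,q_n$. We view the elements of this algebra as functions of a tableau.

\subsection{Traces and coherent systems}\label{sec:traces}

An \emph{even trace} is a linear functional $\theta$ with $\theta(ab)=\theta(ba)$ and $\theta\circ\pi=\theta$. Every even trace on $\A_n$ has the form $\tau(\,\cdot\,b)$ with $b$ even and central. It is thus a linear combination of the states $\tau_\la(a):=\tau(ae_\la)/\tau(e_\la)$.

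Probability measures $M_n$ on $\Sb_n$ form a \emph{coherent system} $M$ if
\begin{equation}\label{coherent}
M_n(\la)=\sum_{\nu\colon\la\nearrow\nu}M_{n+1}(\nu)\,\frac{\dim\la}{\dim\nu}.
\end{equation}
By Theorem \ref{thm:Schur}(2), this says that the traces $\sum_\la M_n(\la)\tau_\la$ are the restrictions of one even trace $\tau_M$ on $\A$. The numbers $\tau_M(p_\Lambda)$ define a random infinite tableau. We write $\E_M$ for the expectation with respect to it.

\begin{thm}[\cite{Naz92}, \cite{Iva}]\label{thm:Nazarov}
The extreme coherent systems $M^\om$ are parametrized by $\om\in\Omega_+$, and their traces $\tau_\om$ depend continuously on $\om$. For every coherent system $M$, the distribution of $\la/n$ under $M_n$ converges weakly to a measure $P$, and $\tau_M=\int\tau_\om P(d\om)$. For $M=M^\om$ one has $P=\delta_\om$. If $|\la|\to\infty$ and $\la/|\la|\to\om$, then $\tau_\la(a)\to\tau_\om(a)$ for all $a\in\A$.
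\end{thm}

The measures \eqref{Mal} form a coherent system $\mathsf M_\al$ \cite{Bor}, and for it $P=P_\al$. Call a coherent system \emph{long} if its random tableau has infinitely many rows almost surely. Such a tableau has infinitely many boxes of content $1$, so $q_k=1$ for infinitely many $k$.

\begin{lemma}\label{lemma:long}
The system $\mathsf M_\al$ is long. Hence $M^\om$ is long for $P_\al$-almost all $\om$.
\end{lemma}

\begin{proof}
Let $t=\al/2$. We have $\dim\la\le n!/\prod\la_j!$ and
\[
\prod_{c=0}^{p-1}\big(\al+c(c+1)\big)\le\al e^{\al}(p-1)!\,p!.
\]
Therefore
\[
\mathsf M_{\al,n}(\la)\le\frac{n!}{(t)_n}\prod_{j=1}^{\ell(\la)}\frac{te^\al}{\la_j}.
\]
If $\ell(\la)=\ell$, then $\la_1\ge n/\ell$, and $\la_1$ is determined by the other parts. Since $n!/(t)_n=O(n^{1-t})$, the diagrams with $\ell$ rows have total mass $O(n^{-t}\log^{\ell-1}n)$. Thus the number of rows tends to infinity in probability. Being nondecreasing, it does so almost surely.
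\end{proof}

\subsection{An orthogonality relation}

\begin{lemma}\label{lemma:orth}
Let $\theta$ be an even trace on $\A_n$, let $k\le n$, and let $b$ belong to the algebra generated by $\A_k$ and $q_{k+1},\dots,q_n$. Consider products, taken in increasing order of $j$,
\[
W=\prod_{j=k+1}^n(c_j+d_jm_j),\qquad W'=\prod_{j=k+1}^n(c'_j+d'_jm_j),
\]
where $c_j,d_j,c'_j,d'_j$ are functions of $q_j$. Then
\[
\theta(b\,WW'^*)=\theta\Big(b\prod_{j=k+1}^n\big(c_j\overline{c'_j}+d_j\overline{d'_j}\,q_j\big)\Big).
\]
\end{lemma}

\begin{proof}
Expand both products. The terms which take the same set of $m_j$'s from $W$ and from $W'$ give the right-hand side. Any other term can be written as $b'm_j$, where $j>k$ and $m_jb'=\pi(b')m_j$. Then
\[
\theta(b'm_j)=\theta(m_jb')=\theta(\pi(b')m_j)=-\theta\big(\pi(b'm_j)\big)=-\theta(b'm_j).\qedhere
\]
\end{proof}

\section{The spin cocycle}\label{sec:cocycle}

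In this section we prove Theorem \ref{thm:A}.

\subsection{The two-sided regular representation}

Equip $\A_n$ with the inner product $(a,b)=\tau(b^*a)$. For $g,h\in\wt S_n$ put
\begin{equation}\label{LR}
L(g)a:=ga,\qquad R(h)a:=i^{|h|}\,\pi^{|h|}(a)\,h^{-1}.
\end{equation}
These operators are unitary, and $R(h)R(h')=R(hh')$. Indeed, when both $h$ and $h'$ are odd, the factor $i^2$ cancels the sign in $\pi(h'^{-1})=-h'^{-1}$, and the other cases are immediate. Also $L(g)R(h)=(-1)^{|g||h|}R(h)L(g)$. Thus \eqref{LR} is a representation of $\wt G_n$ in which $\epsilon$ acts by $-1$. In any representation with this property we denote by $L$ and $R$ the actions of the two copies, extended to the group algebra by linearity.

\begin{lemma}\label{lemma:free}
The subspaces $\A_ne_\la$, $\la\in\Sb_n$, are irreducible and pairwise inequivalent under $\wt G_n$.
\end{lemma}

\begin{proof}
An operator commuting with $L$ is the right multiplication by some $b\in\A_n$. It commutes with $R$ iff $\pi^{|h|}(b)h^{-1}=h^{-1}b$ for all $h$. This condition says that the even part of $b$ is central and that the odd part $b_1$ anticommutes with all odd elements. In particular $b_1b_1^*+b_1^*b_1=0$, so $b_1=0$. Hence the commutant is spanned by the $e_\la$.
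\end{proof}

\subsection{Construction}\label{sec:construction}

For $x=s_1\cdots s_n\in S_n$ put $\wt x:=\wt s_1\cdots\wt s_n\in\A_n$, where $\wt s_k=1$ if $s_k=\id$, and $\wt s_k=(-1)^k\ga_{jk}$ if $s_k=(j\,k)$. These elements form an orthonormal basis of $\A_n$, and $\wt G_n$ permutes them up to scalars:
\begin{equation}\label{sigma}
g\cdot\wt x=\sigma(g,x)\,\wt{gx},\qquad\sigma(g,x)\in\{\pm1,\pm i\}.
\end{equation}
For $a\in\A_n$ and $g,h\in\wt S_n$, relation \eqref{rel} gives
\begin{equation}\label{local}
L(g)(a\ga_{j,n+1})=(L(g)a)\ga_{j,n+1},\qquad R(h)(a\ga_{j,n+1})=(R(h)a)\ga_{h(j),n+1}.
\end{equation}
It follows that $\sigma(g,x_{n+1})=\sigma(g,x_n)$ for $g\in\wt G_n$. So \eqref{sigma} defines a local cocycle on $\wt G\times\X$. As a cocycle of $G$ it is truly projective, because lifts of disjoint transpositions anticommute.

The group $G_n$ preserves the event $s_k=\id$ for each $k>n$. Hence the fraction in \eqref{Tz} does not depend on $n$ and is a cocycle. Its modulus is $t^{-\Delta/2}$, so $T_\z$ is a unitary representation.

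The functions of $x_n$ form a $\wt G_n$-invariant subspace of $L^2(\X,\mu_t)$. The map
\[
f\mapsto(t)_n^{-1/2}\sum_{x\in S_n}f(x)\,\z(x)\,\wt x
\]
identifies this subspace with the representation \eqref{LR}. Under these identifications the inclusion of the $n$th subspace into the next one becomes
\begin{equation}\label{iota}
\A_n\to\A_{n+1},\qquad a\mapsto a\,\frac{z_{n+1}+m_{n+1}}{\sqrt{t+n}}.
\end{equation}
Thus $T_\z$ is the inductive limit of the representations $\A_n$ along \eqref{iota}.

\subsection{Uniqueness}

Let $c$ be a truly projective local cocycle.

\textbf{Step 1.} For commuting $g,h\in G$ put $\langle g,h\rangle:=\beta(g,h)/\beta(h,g)$. This is a bicharacter on every abelian subgroup. Let $a=(1\,2)$ and $b=(3\,4)$. By Schur's computation of the multiplier of $S_n$ and the K\"unneth formula, for $n\ge4$ the multiplier of $G_n$ is $(\mathbb Z/2)^3$, and the class of $\beta$ is determined by the three signs
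\[
\beta_1=\langle(a,\id),(b,\id)\rangle,\quad\beta_2=\langle(\id,a),(\id,b)\rangle,\quad\beta_{12}=\langle(a,\id),(\id,b)\rangle.
\]
The last sign is the same for any pair of transpositions from different copies. The three signs also determine the class on $G$, since trivializations on all the $G_n$ have a pointwise convergent subsequence.

Let $x=(\id,\id,\dots)\in\X$ and $g=(a,a)\in G_2$, and let $h$ be $(b,\id)$ or $(\id,b)$. Then $gx=x$ and $(hx)_2=x_2$. By locality,
\[
c(g,hx)\,c(h,x)=c(g,x)\,c(h,gx),
\]
so \eqref{cocycle} gives $\langle g,h\rangle=1$. That is, $\beta_1\beta_{12}=\beta_2\beta_{12}=1$. Since $\beta$ is not a coboundary, all three signs equal $-1$. This is the class of $\wt G$.

\textbf{Step 2.} After multiplying $c$ by a function of $g$, we may therefore write $c=\sigma c'$, where $c'$ is an ordinary local cocycle of $G$. At the point $x$ above, $c'$ restricts to a character of $K$. Multiplying $c'$ by the sign character of the right copy if necessary, we make this character trivial. Since $G_n$ is transitive on $S_n$ with stabilizer $K\cap G_n$, there is a function $u_n$ on $S_n$ of modulus $1$ such that
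\[
c'(g,x)=u_n(x_n)/u_n(gx_n),\qquad g\in G_n.
\]
The function $u_{n+1}(x_{n+1})/u_n(x_n)$ is $G_n$-invariant. The group $G_n$ has two orbits on $S_{n+1}$, given by $s_{n+1}=\id$ and $s_{n+1}\ne\id$. Normalize the $u_n$ successively so that this function equals $1$ on the second orbit, and denote its value on the first by $z_{n+1}/\sqrt t$. Put $z_1=\sqrt t$. Then \eqref{Tct} turns into \eqref{Tz}. This completes the proof of Theorem \ref{thm:A}.

\section{Decomposition into irreducibles}\label{sec:decomp}

In this section we prove Theorem \ref{thm:B}.

\subsection{The representations $T_{\z,M}$}\label{sec:family}

Fix $\z$ and put
\[
v_k:=\frac{z_k+m_k}{\sqrt{t+q_k}},\qquad V_{k,n}:=v_{k+1}\cdots v_n.
\]
By Lemma \ref{lemma:orth}, for $\theta$ and $b$ as in that lemma,
\begin{equation}\label{isom}
\theta(b\,V_{k,n}V_{k,n}^*)=\theta(b).
\end{equation}

Let $M$ be a coherent system. Denote by $H_n(M)$ the space $\A_n$ with the inner product $\tau_M(b^*a)$, modulo null vectors. It is the sum of the ideals $\A_ne_\la$ with $M_n(\la)>0$, and \eqref{LR} acts on it unitarily. The map $a\mapsto av_{n+1}$ from $H_n(M)$ to $H_{n+1}(M)$ is isometric by \eqref{isom} and commutes with $\wt G_n$ by \eqref{super}.

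\begin{df}
Let $T_{\z,M}$ be the representation of $\wt G$ in the completed inductive limit $H(M)$ of the spaces $H_n(M)$. For $M=M^\om$ we write $T_{\z,\om}$ and $H(\om)$.
\end{df}

We write $[a]_k\in H(M)$ for the vector given by $a\in\A_k$, so that $[a]_k=[aV_{k,n}]_n$ for $n\ge k$. The vector $\xi:=[1]_0$ has norm $1$.

\begin{prop}\label{prop:ident}
For $\al=2t$, there is an equivalence $T_\z\cong T_{\z,\mathsf M_\al}$ which takes $\one$ to $\xi$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:Schur}(3) and \eqref{Mal},
\[
D_n:=\frac1{(t)_n}\prod_{k=1}^n(t+q_k)=\sum_{\la\in\Sb_n}\frac{\mathsf M_{\al,n}(\la)}{\mathsf{Pl}_n(\la)}\,e_\la.
\]
Hence $a\mapsto aD_n^{1/2}$ is a unitary intertwiner from $H_n(\mathsf M_\al)$ onto $(\A_n,\tau)$. These maps turn multiplication by $v_{n+1}$ into \eqref{iota}, because
\[
v_{n+1}D_{n+1}^{1/2}=D_n^{1/2}\,\frac{z_{n+1}+m_{n+1}}{\sqrt{t+n}}.\qedhere
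\]
\end{proof}

\begin{rmk}
By \eqref{isom}, if a unit vector lies in the component $\la$ at level $n$, then its projection to the component $\nu$ at level $n+1$, $\la\nearrow\nu$, has squared norm
\[
\frac{\mathsf M_{\al,n+1}(\nu)}{\mathsf M_{\al,n}(\la)}\cdot\frac{\dim\la}{\dim\nu}.
\]
These are the up transition probabilities from which the Pfaffian dynamics of \cite{Pet} is built.
\end{rmk}

\subsection{Irreducibility}

For $f\in C(\Omega_+)$ put $f_n:=\sum_{\la\in\Sb_n}f(\la/n)e_\la$.

\begin{prop}\label{prop:irr}
For every $\om\in\Omega_+$ the representation $T_{\z,\om}$ is irreducible, and in it $L(f_n)\to f(\om)$ strongly. In particular, different $\om$ give inequivalent representations.
\end{prop}

\begin{proof}
Let $B$ be an operator in the commutant with $0\le B\le1$. By Lemma \ref{lemma:free}, its compression to $H_n(M^\om)$ acts on $\A_ne_\la$ by a scalar $b_n(\la)\in[0,1]$. Thus
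\[
(B[a]_n,[a]_n)=\theta_n(a^*a),\qquad\theta_n:=\sum\nolimits_\la b_n(\la)M^\om_n(\la)\tau_\la.
\]
Since $[a]_n=[av_{n+1}]_{n+1}$, relation \eqref{isom} shows that $\theta_{n+1}$ restricts to $\theta_n$. So the measures $b_nM_n^\om$ satisfy \eqref{coherent} and are dominated by $M_n^\om$. As $M^\om$ is extreme, all the $b_n(\la)$ are equal. Hence $B$ is a scalar.

Now apply \eqref{isom} to the positive even trace $\theta=\tau_\om(|f_n-f(\om)|^2\,\cdot\,)$ on $\A_n$. For $a\in\A_k$ we get
\[
\big\|(L(f_n)-f(\om))[a]_k\big\|^2=\theta(a^*a)\le\|a\|^2\sum\nolimits_\la M_n^\om(\la)\,|f(\la/n)-f(\om)|^2,
\]
where $\|a\|$ is the operator norm. This tends to $0$ by Theorem \ref{thm:Nazarov}. The operators $L(f_n)$ are uniformly bounded, so the convergence is strong.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}

The vectors $[a]_n$ make $\{H(\om)\}$ a measurable field of Hilbert spaces. Since $\tau_{\mathsf M_\al}=\int\tau_\om P_\al(d\om)$, sending $[a]_n$ to the field of vectors $[a]_n$ defines an isometric intertwiner
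\[
H(\mathsf M_\al)\to\int^\oplus H(\om)\,P_\al(d\om).
\]
By Proposition \ref{prop:irr} and dominated convergence, multiplication by $f\in C(\Omega_+)$ in the direct integral is the strong limit of $L(f_n)$. Hence all diagonal operators belong to the von Neumann algebra generated by the group.

The range of our isometry is therefore invariant under diagonal operators. It contains a countable family of fields which is total in every fiber, so it is the whole space. Together with Proposition \ref{prop:ident} this gives \eqref{decomp}. An operator in the commutant commutes with the diagonal operators, so it is decomposable. Its fibers are scalars by irreducibility. Thus the commutant is $L^\infty(\Omega_+,P_\al)$. In particular, $\xi$ is separating for the commutant, so it is cyclic for $\wt G$.

If $z$ is purely imaginary, then the $v_k$ are unitary. Hence $L(\A_n)\xi=H_n(\mathsf M_\al)$ and $(L(g)\xi,\xi)=\tau_{\mathsf M_\al}(V_{0,n}^*gV_{0,n})=\tau_{\mathsf M_\al}(g)$. Theorem \ref{thm:B} is proved.

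\section{Spherical vectors and disjointness}\label{sec:disjoint}

\subsection{Proof of Theorem \ref{thm:C}(1)}

Let $f\in L^2(\X,\mu_t)$ span a line invariant under $K^{(k)}$. For even $g$, the operator $L(g)R(g)$ does not depend on the lift of $g$. These operators form a linear representation of the alternating group on $\{k+1,k+2,\dots\}$. That group is perfect, so it fixes $f$.

Let $f^{(n)}$ be the conditional expectation of $f$ given $x_n$. The projection $f\mapsto f^{(n)}$ commutes with $\wt G_n$. Hence the element of $\A_n$ corresponding to $f^{(n)}$ is invariant under conjugation by $g=\ga_{ab}\ga_{cd}$ for any distinct $a,b,c,d$ in $\{k+1,\dots,n\}$. Suppose that $x\in S_n$ has the cycle $(a\,b)$ and fixes $c$ and $d$. Then $\wt x=\pm\ga_{ab}y$, where $y$ is a product of $\ga$'s whose indices avoid $a,b,c,d$. By \eqref{rel},
\[
g\,\wt x\,g^{-1}=\pm\ga_{ba}y=-\wt x,
\]
and so $f^{(n)}(x)=0$.

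Fix $p\ge k$. Let $B_n$ be the event that $x_n$ has a cycle of length two and two fixed points, all inside $\{p+1,\dots,n\}$. We have shown that $f^{(n)}$ vanishes on $B_n$. This event is determined by $s_{p+1},\dots,s_n$, so it is independent of $x_p$.

The numbers of fixed points and of $2$-cycles of $x_n$ converge to independent Poisson variables with means $t$ and $t/2$ \cite{ABT}. By conjugation invariance, the probability that one of these cycles meets $\{1,\dots,p\}$ tends to $0$. So $\mu_t(B_n)\to\delta>0$, where $\delta$ does not depend on $p$. Therefore
\[
\delta\|f^{(p)}\|^2=\lim_{n\to\infty}\int_{B_n}|f^{(p)}-f^{(n)}|^2\,d\mu_t\le\|f^{(p)}-f\|^2.
\]
Letting $p\to\infty$, we get $f=0$, a contradiction.

The projection onto the vectors fixed by our alternating group is the strong limit of averages over finite subgroups. It is thus the direct integral of the corresponding projections in the spaces $H(\om)$. Hence almost all of these vanish.

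\subsection{Proof of Theorem \ref{thm:C}(2)}

The next statement is proved in the manner of Kakutani's criterion for product measures.

\begin{prop}\label{prop:disjoint}
Let $z\ne z'$ be nonzero, and let $M,M'$ be coherent systems with $M'$ long. Then every intertwiner from $T_{z,M}$ to $T_{z',M'}$ annihilates $\xi$.
\end{prop}

\begin{proof}
We mark with a prime the objects attached to $z'$. By Lemma \ref{lemma:free}, there is a projection $Q_n\in\C[\wt G_n]$ which acts in $\A_n$ as the orthogonal projection onto the span of the elements $p_\Lambda V_{0,n}$. Their sum is $V_{0,n}$, so $Q_n\xi=\xi$ in $T_{z,M}$. It suffices to show that $Q_n\to0$ strongly in $T_{z',M'}$.

In $H_n(M')$ the vectors $p_\Lambda V_{0,n}$ are orthogonal, with squared norms $\tau_{M'}(p_\Lambda)$. Let $a\in\A_k$. Lemma \ref{lemma:orth} gives
\[
(aV'_{k,n},\,p_\Lambda V_{0,n})=\tau_{M'}(p_\Lambda\,aV_{0,k}^*)\prod_{j=k+1}^n\varrho_j(\Lambda),\qquad
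\varrho_j:=\frac{z'\bar z+q_j}{\sqrt{(|z'|^2+q_j)(|z|^2+q_j)}}.
\]
Consequently
\[
\|Q_n[a]_k\|^2\le\|aV_{0,k}^*\|^2\;\E_{M'}\prod_{j=k+1}^n|\varrho_j|^2.
\]
By the Cauchy--Schwarz inequality, $|\varrho_j|\le1$. When $q_j=1$, the number $|\varrho_j|$ is a constant smaller than $1$, because $z\ne z'$. This happens infinitely often almost surely, so the expectation tends to $0$.
\end{proof}

Take $M$ and $M'$ to be Borodin's systems. Then $M'$ is long by Lemma \ref{lemma:long} and $\xi$ is cyclic, so $T_z$ and $T_{z'}$ are disjoint. The proposition also shows that for long $M^\om$ the irreducible representations $T_{z,\om}$ with different $z$ are inequivalent.

\section{Type of the factors}\label{sec:type}

In this section we prove Theorem \ref{thm:C}(3) for every $\om$ such that $M^\om$ is long. We work in $T_{z,\om}$ and put $\Nc:=L(\A)''$. This algebra is hyperfinite by construction.

\subsection{Central sequences}

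Fix $0<\kappa<1$ and put
\[
\eta:=\frac{i\kappa z^2}{t},\qquad r:=\frac{1-\eta}{1+\eta}.
\]
Note that $|r|=1$ iff $z^2\in\R$.

\begin{lemma}\label{lemma:modes}
For each $p\ge1$ there is an odd element $y_p$ of the algebra generated by $m_{p+1},m_{p+2},\dots$, with $\|y_p\|\le1$, such that strongly as $p\to\infty$,
\begin{gather}
L(y_p)-irR(y_p)\to0,\qquad L(y_p^*)-ir^{-1}R(y_p^*)\to0,\label{modes1}\\
L(y_p^*y_p+y_py_p^*)\to1,\qquad R(y_p^*y_p+y_py_p^*)\to1.\label{modes2}
\end{gather}
\end{lemma}

\begin{proof}
\textbf{Step 1.} For $n>p$ define
\[
h_j:=\prod_{l=p+1}^j\frac{t-i\kappa q_l}{t+i\kappa q_l},\qquad
\phi_j:=\frac{t\,h_{j-1}}{t+i\kappa q_j},\qquad
y:=\sum_{j=p+1}^n\phi_jm_j.
\]
The $h_j$ are unitary and $h_p=1$. Since the $m_j$ anticommute,
\[
N:=y^*y+yy^*=\sum_{j=p+1}^n\frac{2t^2q_j}{t^2+\kappa^2q_j^2}.
\]
As $M^\om$ is long, $N\to\infty$ almost surely when $n\to\infty$. Put $d:=(1+N)^{-1/2}$, choose $n=n(p)$ so that $\tau_\om(d^2)\le1/p$, and set $y_p:=dy$. Then $y_p^*y_p+y_py_p^*=1-d^2$, so $\|y_p\|\le1$.

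\textbf{Step 2.} Put $V:=V_{p,n}$ and $V^{(j)}:=\pi(V_{p,j})V_{j,n}$, so that $V^{(p)}=V$ and $V^{(n)}=\pi(V)$. We have
\[
m_jV=\pi(V_{p,j-1})\,m_jv_j\,V_{j,n},\qquad\pi(V)m_j=\pi(V_{p,j-1})\,\pi(v_j)m_j\,V_{j,n}.
\]
The middle factors are, with the signs $+$ and $-$ respectively,
\[
\frac{zm_j\pm q_j}{\sqrt{t+q_j}}=\frac z2\big(v_j-\pi(v_j)\big)\pm\frac{q_j}{2z}\big(v_j+\pi(v_j)\big).
\]
Hence
\[
(1+\eta)m_jV+(1-\eta)\pi(V)m_j=\frac zt\Big((t+i\kappa q_j)V^{(j-1)}-(t-i\kappa q_j)V^{(j)}\Big).
\]
After multiplication by $\phi_j$ the right-hand side becomes $z(h_{j-1}V^{(j-1)}-h_jV^{(j)})$. Summing over $j$, we get
\begin{equation}\label{telescope}
(1+\eta)\,yV+(1-\eta)\,\pi(V)y=z\big(V-h_n\pi(V)\big).
\end{equation}

\textbf{Step 3.} Let $a\in\A_k$ with $k\le p$, and put $b:=aV_{k,p}$, so that $[a]_k=[bV]_n$. The antiautomorphism $g\mapsto g^{-1}$ of $\A$ fixes $y_p$. By \eqref{super} and \eqref{LR},
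\[
L(y_p)[a]_k=[d\,\pi(b)\,yV]_n,\qquad R(y_p)[a]_k=i\,[d\,\pi(b)\,\pi(V)y]_n.
\]
Thus \eqref{telescope} gives
\[
\big(L(y_p)-irR(y_p)\big)[a]_k=\frac z{1+\eta}\Big([d\,\pi(b)V]_n-[d\,h_n\pi(b)\pi(V)]_n\Big).
\]
By Lemma \ref{lemma:orth}, each of the two vectors on the right has squared norm
\[
\tau_\om(d^2b^*b)=\tau_\om(d^2a^*a)\le\|a\|^2/p.
\]
This proves the first limit in \eqref{modes1}. Replacing $\kappa$ by $-\kappa$ changes $y_p$ to $y_p^*$ and $r$ to $r^{-1}$, which gives the second. Finally, $L(d^2)[a]_k=R(d^2)[a]_k=[d^2bV]_n$ satisfies the same bound, and \eqref{modes2} follows.
\end{proof}

\begin{prop}
The algebra $\Nc$ is a factor.
\end{prop}

\begin{proof}
Conjugation by $R(h)$ is trivial on $\Nc$ for even $h$, and for odd $h$ it is the normal extension of $\pi$. So the center of $\Nc$ is graded. An even central element commutes with all of $\wt G$, and is therefore a scalar.

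An odd central element $u$ commutes with $L(y_p)$ and anticommutes with $R(y_p)$. Then $2L(y_p)u$ is the anticommutator of $u$ with $L(y_p)-irR(y_p)$, so it tends to $0$ strongly. In the same way $L(y_p^*)u\to0$. By \eqref{modes2}, $u=0$.
\end{proof}

\subsection{The case $z^2\in\R$}

We claim that $V_{0,n}V_{0,n}^*\le2$. For imaginary $z$ the left-hand side equals $1$. For real $z$, and any linear combination $w$ of $m_{k+1},\dots,m_n$ with coefficients depending on the $q$'s, we have
\[
v_k(1+w)v_k^*=1+\frac{2z}{t+q_k}\,m_k+\frac{t-q_k}{t+q_k}\,w.
\]
By induction $V_{0,n}V_{0,n}^*=1+w$ with $w$ odd. Applying $\pi$ to the inequality $1+w\ge0$ gives $w\le1$, and the claim follows.

Hence $\|L(a)\xi\|^2\le2\tau_\om(a^*a)$ for all $a\in\A$. So the subrepresentation of $L$ generated by $\xi$ is contained in the GNS representation of the trace $\tau_\om$. A factor is isomorphic to its restriction to any nonzero invariant subspace, and therefore $\Nc$ is finite. It is infinite-dimensional, because $\dim\A_ne_\la\ge2^{n-\ell(\la)}$. Thus it has type $\mathrm{II}_1$.

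\subsection{The case $z^2\notin\R$}

We use the following fact from \cite{Con}. For a factor with separable predual, the positive numbers which lie in the spectra of the modular operators of all faithful normal states form a closed subgroup of $\R_{>0}$. The factor has type $\mathrm{III}_1$ iff this subgroup is all of $\R_{>0}$. As $\kappa$ varies, $|r|$ fills an interval. So it suffices to show that $|r|^{-4}$ belongs to each of these spectra.

A faithful normal state of $\Nc$ is given by a separating unit vector $\zeta\in H(\om)\otimes\ell^2$. Lemma \ref{lemma:modes} remains valid on this space. For any unit vector $\zeta'$ it shows that $A_p:=\|L(y_p)\zeta'\|^2$ satisfies $|r|^{-2}A_p+|r|^2(1-A_p)\to1$. Since $|r|\ne1$, we get
\begin{equation}\label{norm}
A_p\to|r|^2/(1+|r|^2)>0.
\end{equation}

For each $p$ choose $p'\ge n(p)$, so that $y_{p'}$ and $y_p$ anticommute, and put
\[
X_p:=L(y_{p'}y_p)\in\Nc,\qquad Y_p:=-(r/|r|)^2R(y_{p'}y_p)\in\Nc'.
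\]
By \eqref{norm}, we can take $p'$ so large that $\liminf\|X_p\zeta\|>0$. Apply \eqref{modes1} twice, using that odd elements under $L$ and $R$ anticommute. This gives
\begin{equation}\label{XY}
X_p\zeta-|r|^2Y_p\zeta\to0,\qquad X_p^*\zeta-|r|^{-2}Y_p^*\zeta\to0.
\end{equation}
These relations persist when $Y_p$ is compressed to the closure of $\Nc\zeta$. So we may assume that $\zeta$ is also cyclic.

Let $\boldsymbol\Delta$ and $J$ be the modular operator and the modular conjugation of $\zeta$. Put $u:=X_p\zeta$ and $w:=Y_p\zeta$. Then $\boldsymbol\Delta^{1/2}u=JX_p^*\zeta$ and $\boldsymbol\Delta^{-1/2}w=JY_p^*\zeta$. Hence, by \eqref{XY},
\[
\frac{\boldsymbol\Delta-|r|^{-4}}{1+\boldsymbol\Delta}\,u
=\frac{\boldsymbol\Delta^{1/2}}{1+\boldsymbol\Delta}\,J\big(X_p^*\zeta-|r|^{-2}Y_p^*\zeta\big)
-\frac{|r|^{-4}}{1+\boldsymbol\Delta}\,\big(u-|r|^2w\big)\to0.
\]
Thus $|r|^{-4}$ is in the spectrum of $\boldsymbol\Delta$. This completes the proof of Theorem \ref{thm:C}.

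\section{Ordering the cycles by length}\label{sec:length}

In this section we construct $T_z^\circ$ and prove Theorem \ref{thm:D}.

\subsection{The cocycle on the diagonal subgroup}

Of two cycles of a permutation, call \emph{older} the one with the smaller minimal element. For $g,x\in S_n$, the map $C\mapsto g(C)$ is a bijection from the cycles of $x$ to the cycles of $gxg^{-1}$. Let $\sgn(g;x)$ be its sign when both sets are ordered by age.

By \eqref{rel} and \eqref{LR} we have $L(g)R(g)=i^{|g|}\rho(g)$, where $\rho(g)$ is the automorphism of $\A_n$ which takes $\ga_{jk}$ to $\ga_{g(j)g(k)}$.

\begin{lemma}\label{lemma:age}
For all $g,x\in S_n$ we have $\rho(g)\wt x=\sgn(g)\sgn(g;x)\,\wt{gxg^{-1}}$.
\end{lemma}

\begin{proof}
Both sides define actions of $S_n$, so let $g=(k\ \,k+1)$. For $l\ne k,k+1$, the automorphism $\rho(g)$ takes $\wt s_l$ to a factor of the same form. It remains to look at $\wt s_k\wt s_{k+1}$.

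If both of these factors are $1$, then their product does not change, and two cycles exchange their ages. This agrees with the claim. Otherwise $\sgn(g;x)=1$, and we must find a minus sign. Up to inversion the cases are the following, where $j\ne j'$ are smaller than $k$:
\begin{align*}
\ga_{k,k+1}&\mapsto-\ga_{k,k+1},&
(-1)^k\ga_{jk}&\mapsto-(-1)^{k+1}\ga_{j,k+1},\\
\ga_{jk}\ga_{j',k+1}&\mapsto-\ga_{j'k}\ga_{j,k+1},&
\ga_{jk}\ga_{j,k+1}&\mapsto-\ga_{jk}\ga_{k,k+1}.
\end{align*}
All four follow from \eqref{rel}.
\end{proof}

\subsection{The representation $T_z^\circ$}

The Ewens measure has the following description \cite{Kin}, \cite{KT}. Choose $\om$ according to $\mathrm{PD}_t$, and take oriented circles of lengths $\om_1,\om_2,\dots$. Throw the points $1,2,\dots$ on their union independently and uniformly, and read the cycles of $x_n$ from the cyclic order of the first $n$ points. We write this as $\mu_t=\int\mu^\om\,\mathrm{PD}_t(d\om)$.

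Almost surely the $\om_j$ are positive, their sum is $1$, and distinct finite sets of them have distinct sums. Call such $\om$ \emph{generic}. The \emph{length} of a cycle of $x$ is its asymptotic frequency, that is, the length of its circle. We restrict attention to a $G$-invariant set of full measure on which all lengths are positive and distinct.

Let $\inv_n(x)$ be the number of pairs of cycles $(C,C')$ such that $C$ meets $\{1,\dots,n\}$ and is both older and shorter than $C'$. This number is finite. An element $g\in G_n$ does not affect the cycles that avoid $\{1,\dots,n\}$. Hence
\[
\varsigma(g,x):=(-1)^{\inv_n(x)-\inv_n(gx)}
\]
stays the same when $n$ is increased, and it is a cocycle. We define the unitary representation
\[
(T_z^\circ(g)f)(gx):=\sigma(g,x)\,\varsigma(g,x)\,z^{-\Delta(g,x)}f(x).
\]

Conjugation by $g\in S_n$ preserves the lengths and permutes the ages of the cycles meeting $\{1,\dots,n\}$. So $\varsigma((g,g),x)=\sgn(g;x_n)$. By Lemma \ref{lemma:age}, in $T_z^\circ$ we have $L(g)R(g)\one=(-i)^{|g|}\one$. This is the first claim of Theorem \ref{thm:D}.

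\subsection{The spherical function}

Fix $g$ in the left copy of $\wt S_k$. A change of variables gives
\[
(T_z^\circ(g)\one,\one)=\int F\,d\mu_t,\qquad F(x):=\sigma(g,x)\,\varsigma(g,x)\,\bar z^{\,\Delta(g,x)}.
\]
It suffices to prove that $\int F\,d\mu^\om=\tau_\om(g)$ for generic $\om$.

\textbf{Step 1.} For $x\in S_n$ with distinct cycle lengths, define $\inv_n(x)$ in the same way as above. For $\la\in\Sb_n$, $n\ge k$, put
\[
\Pi_\la:=\sum_{x\text{ of cycle type }\la}(-1)^{\inv_n(x)}\,\wt x.
\]
By Lemma \ref{lemma:age}, $\rho(h)\Pi_\la=\sgn(h)\Pi_\la$ for all $h\in S_n$. An element with this property that is supported on one conjugacy class is unique up to a scalar. So Theorem \ref{thm:Schur}(4) shows that $\Pi_\la\in\A_ne_\la$. The element $\Pi_\la\Pi_\la^*$ is even and $\rho$-invariant, hence central, hence a multiple of $e_\la$. Therefore
\[
(g\Pi_\la,\Pi_\nu)=\delta_{\la\nu}\,\tau_\la(g)\,(\Pi_\la,\Pi_\la),\qquad\nu\in\Sb_n.
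\]
Multiply by $\bar z^{\,\ell(\nu)-\ell(\la)}$ and sum over $\nu$. For a uniformly random permutation $x$ of cycle type $\la$ we obtain
\begin{equation}\label{finite}
\E\big[F(x)\,;\ gx\text{ has distinct cycle lengths}\big]=\tau_\la(g).
\end{equation}

\textbf{Step 2.} Let $\om$ be generic. Let $\la$ consist of the distinct positive values among $\lfloor N\om_j\rfloor$, and let $N\to\infty$. Then $\la/|\la|\to\om$, and the right-hand side of \eqref{finite} tends to $\tau_\om(g)$ by Theorem \ref{thm:Nazarov}.

The points $1,\dots,k$ cut the cycles containing them into $k$ arcs. Record the ranks by length of these cycles, the permutation $x_k$, and the lengths of the arcs divided by $|\la|$. As $N\to\infty$, these data converge in distribution to the corresponding data under $\mu^\om$.

The function $F$ is bounded. It is determined by $x_k$ and by the ranks by length of the cycles of $x$ and of $gx$ which meet $\{1,\dots,k\}$. Those cycles of $gx$ are unions of the arcs, and the other cycles of $gx$ are cycles of $x$. So we can pass to the limit in \eqref{finite}, provided that the cycles of $gx$ have distinct lengths $\mu^\om$-almost surely.

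Consider two cycles of $gx$. If both are unions of whole circles, then their lengths differ because $\om$ is generic. Otherwise the difference of their lengths is a nonconstant affine function of the lengths of the arcs, and it vanishes with probability zero. Thus the left-hand side of \eqref{finite} tends to $\int F\,d\mu^\om$. This completes the proof of Theorem \ref{thm:D}.

\end{document}
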